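\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\Ast}{\mathcal{A}_{\rm st}}
\newcommand{\Ainst}{\mathcal{A}_{\textup{inst-wise}}}
\newcommand{\eps}{\varepsilon}

\title{Centralized Selection in the Presence of Biases:\\ A Short Proof via Closing Times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper revisits the problem of assigning candidates to institutions when the scores of one group of candidates are biased. Celis, Kumar, Vishnoi, and Xu proved that, for i.i.d.\ utilities and preferences, splitting every institution's seats in proportion to the group sizes loses little true utility and gives both groups their first choices at nearly the same rate. A short, self-contained proof of this theorem is presented. It replaces the Lipschitz, concentration, and scaling lemmas of the original argument by a variance computation and a three-line comparison of the times at which the institutions fill up. The resulting bounds are also sharper: the logarithms and a factor equal to the number of institutions disappear. The companion theorem on selection without constraints is given a short proof as well.
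\end{abstract}

\section{Introduction}

In a centralized admissions system, $n$ candidates compete for $K$ seats spread over $p$ institutions. Each candidate has one score and a ranking of the institutions. The Gale--Shapley algorithm \cite{GS62} then reduces to serial dictatorship: candidates choose seats one at a time, highest score first. If the scores of one group understate its members' true utilities, that group receives fewer seats, and less desirable ones.

Celis, Kumar, Vishnoi, and Xu \cite{CKVX24} quantify this loss and propose a remedy. Their algorithm $\Ainst$ divides the seats of every institution between the groups in proportion to their sizes, and runs serial dictatorship within each group. Their main theorem \cite[Theorem 4.2]{CKVX24} says that $\Ainst$ is nearly optimal in three respects at once: representation, true utility, and the rate at which each group gets its first choice. The last is the hard part, since it compares two runs of different sizes, and the expected number of first choices is not proportional to the size of the run.

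The original proof \cite[Section 7.1]{CKVX24} starts by tracking the chain of reassignments caused by changing one preference list. From this Lipschitz property it derives a second one, for changes of capacity, and a concentration bound by the method of bounded differences. It then compares each group's run with a third run on all candidates, by subsampling the candidates and repairing the capacities.

\paragraph{Our contributions.}
We prove the main theorem (Theorem~\ref{thm:main}) without any of these steps. We never perturb or couple runs, and we need no tail inequality. We only record when each institution fills up in each group's run, and look at the institution for which the ratio of the two times is largest. The complete proof is in Sections~\ref{sec:closing} and~\ref{sec:main}. Under the same hypotheses, it improves the error in preference-based fairness
\[
\text{from}\quad O\Big(\frac{p\sqrt{\log K}}{\eta_1\eta_3\sqrt K}\Big)
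\quad\text{to}\quad \frac{6}{\eta_3\sqrt{\eta_1K}},
\]
where $\eta_1$ and $\eta_3$ are lower bounds on the relative sizes of the groups and of the institutions. For completeness, Section~\ref{sec:bias} gives a separate short proof of the companion result on the unconstrained algorithm (Theorem~\ref{thm:bias}). The main theorem does not use it.

\section{Other Related Work}

\paragraph{Selection under bias.}
The multiplicative model of bias is due to Kleinberg and Raghavan \cite{KR18}, and \cite{CMV20} studies proportional constraints in this model for rankings. Kumar and Vishnoi \cite{KV25} extend the setting of \cite{CKVX24} to two institutions with correlated evaluations and study representation there. We know of no earlier proof of Theorem~\ref{thm:main} other than that of \cite{CKVX24}. We keep two ideas from that paper: viewing the group labels as random when bounding the utility of $\Ainst$, and approximating the unconstrained selection by a threshold rule.

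\paragraph{Cutoffs in large markets.}
Describing an assignment by cutoffs and a demand function is standard; see Azevedo and Leshno \cite{AL16}. Che and Kojima \cite{CK10} use the times at which objects run out to show that random serial dictatorship converges to the probabilistic serial mechanism of \cite{BM01}. Vijaykumar \cite{V21} proves non-asymptotic concentration of these cutoffs. The expression for demand in \eqref{eq:DF} is the formula for assignment probabilities under a single lottery, as in Abdulkadiro\u{g}lu, Angrist, Narita, and Pathak \cite{AANP17}. We evaluate it at the random cutoffs of a finite run, so no limiting market has to be constructed.

\paragraph{Gross substitutes.}
Looking at the good with the largest price ratio is the classical way to show that equilibrium prices are unique under gross substitutes; see \cite{ABH59} and \cite[Section 17.F]{MWG95}. Lemma~\ref{lem:compare} is a quantitative use of that idea, with cutoffs in place of prices.

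\section{Model}

We use the model and the algorithms of \cite{CKVX24}.

\paragraph{Candidates and institutions.}
The candidates form two groups $G_1,G_2$ of sizes $n_1,n_2$, with $n_1+n_2=n$. Institution $\ell\in[p]$ has $k_\ell\ge1$ seats, and $K:=\sum_\ell k_\ell\le n$. The true utilities $u_i\ge 0$ are i.i.d.\ from a distribution $\cD$. Independently of them, the preference lists are i.i.d.\ from a distribution $\cL$ on the orderings of $[p]$. We write $\sigma(1)$ for the first choice in a list $\sigma$, and $m\succ_\sigma\ell$ if $\sigma$ ranks $m$ above $\ell$.

\paragraph{Model of bias.}
For a parameter $\beta\in(0,1]$, the estimated utility of candidate $i$ is $\widehat u_i=u_i$ if $i\in G_1$ and $\widehat u_i=\beta u_i$ if $i\in G_2$. Algorithms see the estimates but not $\beta$.

\paragraph{Algorithms.}
The algorithm $\Ast$ processes candidates by decreasing $\widehat u_i$, breaking ties without reference to the lists. Each candidate takes a seat at their favorite \emph{open} institution, that is, their favorite among those with a seat left. The algorithm $\Ainst$ runs $\Ast$ on each $G_j$ separately, with capacities $k_\ell n_j/n$. As in \cite{CKVX24}, these capacities are taken to be integers. Their sum is $K_j:=Kn_j/n$.

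\paragraph{Utility ratio and fairness metrics.}
Let $\mathsf U$ be the total true utility of the candidates selected by an algorithm $\mathcal A$, and $\mathsf U^\star$ the sum of the $K$ largest true utilities. Let $\rho_j$ be the fraction of $G_j$ that is selected. Let $N_j$ be the number of members of $G_j$ who get their first choice, and $\pi_j:=N_j/n_j$. Reading $0/0$ as $1$, define
\[
\sR(\mathcal A):=\E\,\frac{\min(\rho_1,\rho_2)}{\max(\rho_1,\rho_2)},\qquad
\sU(\mathcal A):=\E\,\frac{\mathsf U}{\mathsf U^\star},\qquad
\sP(\mathcal A):=\E\,\frac{\min(\pi_1,\pi_2)}{\max(\pi_1,\pi_2)}.
\]

\section{Theoretical Results}

We state the two theorems, numbered as in \cite{CKVX24}, and then outline the proof of the main one.

\paragraph{Selection without constraints.}
The first result measures the harm done by bias.

\begin{theorem}\label{thm:bias}
Let $\cD$ be uniform on $[0,1]$, let $\cL$ be arbitrary, and let $n_1=n_2=K$. Then, with absolute implied constants,
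\[
\sR(\Ast)=\beta\pm O(n^{-1/2}),\quad
\sU(\Ast)=\frac23+\frac{4\beta}{3(1+\beta)^2}\pm O(n^{-1/2}),\quad
\sP(\Ast)\le\beta+O(n^{-1/2}).
\]
\end{theorem}

\noindent
In \cite{CKVX24} each error term has an extra factor $\sqrt{\log n}$, and the last also has a factor $p$.

\paragraph{Selection with institution-wise constraints.}
The main result is that $\Ainst$ removes almost all of this harm.

\begin{theorem}[\bf Main theorem]\label{thm:main}
Suppose that $n_1,n_2\ge\eta_1n$ and that $k_\ell\ge\eta_3K$ for all $\ell\in[p]$, where $\eta_1,\eta_3>0$. For all $\cD$, $\cL$, and $\beta$,
\[
\sR(\Ainst)=1,\qquad
\sU(\Ainst)\ge1-\frac1{2\sqrt K},\qquad
\sP(\Ainst)\ge1-\frac{6}{\eta_3\sqrt{\eta_1K}}.
\]
\end{theorem}

\noindent
The statement in \cite{CKVX24} also assumes $K\ge\eta_2n$. Its error terms are $O(\sqrt{\log n}/\sqrt{\eta_2n})$ for $\sU$ and $O(p\sqrt{\log K}/(\eta_1\eta_3\sqrt K))$ for $\sP$. Since $\sqrt{\eta_1}\ge\eta_1$, Theorem~\ref{thm:main} implies that statement in full.

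\paragraph{Outline of the proof of Theorem~\ref{thm:main}.}
The value of $\sR$ is immediate, and the bound on $\sU$ comes from the variance of a hypergeometric variable. For $\sP$, let $T$ be the vector of times at which the institutions fill up in a run. Adding up one-step conditional probabilities gives an explicit estimate $D_\ell(T)$ of the capacity of institution $\ell$, and an explicit estimate $F(T)$ of the number of first choices (Lemma~\ref{lem:estimate}). Now let $\lambda$ be the largest ratio between an institution's times in the two groups' runs, attained at $\ell$. The formulas show at once that the ratio of the two values of $F$ is at most $\lambda$, and that the ratio of the two values of $D_\ell$ is at least $\lambda$ (Lemma~\ref{lem:compare}). The first ratio is about $N_1/N_2$ and the second is about $n_1/n_2$. So $\pi_1$ cannot be much larger than $\pi_2$, and the reverse holds by symmetry.

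\section{Proofs}

Section~\ref{sec:closing} proves the two lemmas, and Section~\ref{sec:main} deduces Theorem~\ref{thm:main}. Section~\ref{sec:bias} proves Theorem~\ref{thm:bias}.

\paragraph{A preliminary variance bound.}
Let $X_1,\dots,X_C$ be indicator variables, with $X_i$ determined by random lists $\sigma_1,\dots,\sigma_i$, and let $x_i:=\E[X_i\mid\sigma_1,\dots,\sigma_{i-1}]$. Each difference $X_i-x_i$ has mean zero given the earlier lists, so the differences are orthogonal. Hence
\begin{equation}\label{eq:var}
\E\Big[\Big(\sum_iX_i-\sum_ix_i\Big)^2\Big]=\sum_i\E[x_i(1-x_i)]\le\E\Big[\sum_iX_i\Big].
\end{equation}

\subsection{Properties of the closing times}\label{sec:closing}

For $t\in(0,\infty)^p$ and $\ell\in[p]$, define
\begin{equation}\label{eq:DF}
D_\ell(t):=\sum_\sigma\cL(\sigma)\Big(t_\ell-\max_{m\succ_\sigma\ell}t_m\Big)^+,
\qquad
F(t):=\sum_\sigma\cL(\sigma)\,t_{\sigma(1)}.
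\end{equation}
Here $\sigma$ ranges over all lists, $x^+:=\max(x,0)$, and an empty maximum is $0$.

\begin{lemma}\label{lem:compare}
For all $s,t\in(0,\infty)^p$ there is an $\ell\in[p]$ with $F(s)D_\ell(t)\le F(t)D_\ell(s)$.
\end{lemma}

\begin{proof}
Choose $\ell$ to maximize $\lambda:=s_\ell/t_\ell$. Then $s_\ell=\lambda t_\ell$, and $s_m\le\lambda t_m$ for every $m$. Comparing the sums in \eqref{eq:DF} term by term gives $F(s)\le\lambda F(t)$ and $\lambda D_\ell(t)\le D_\ell(s)$. Multiply these inequalities and cancel $\lambda$.
\end{proof}

Consider a run of $\Ast$ with positive integer capacities $c_1,\dots,c_p$ on at least $C:=\sum_\ell c_\ell$ candidates. Number the candidates in the order in which they are processed. This order is independent of the lists, so $\sigma_1,\sigma_2,\dots$ are still i.i.d.\ from $\cL$. The first $C$ candidates fill all the seats. The \emph{closing time} $T_\ell\in[C]$ is the number of the candidate who takes the last seat at $\ell$. Let $T:=(T_1,\dots,T_p)$, and let $N$ count the candidates who get their first choice.

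\begin{lemma}\label{lem:estimate}
Suppose that $c_\ell\ge\eta C$ for all $\ell$, where $\eta>0$. There is a random variable $\eps\ge0$ with $\E[\eps]\le\sqrt2/(\eta\sqrt C)$ such that
\[
|F(T)-N|\le\eps N\qquad\text{and}\qquad|D_\ell(T)-c_\ell|\le\eps c_\ell\quad\text{for all }\ell\in[p].
\]
\end{lemma}

\begin{proof}
The set of institutions open to candidate $i$ is $\{m:T_m\ge i\}$, and this set is determined by $\sigma_1,\dots,\sigma_{i-1}$. A candidate takes $\ell$ exactly when $\ell$ is open and everything they prefer to it is closed. As $\sigma_i$ is independent of the earlier lists,
\begin{align*}
\Pr[\,i\text{ takes }\ell\mid\sigma_1,\dots,\sigma_{i-1}]
 &=\sum_\sigma\cL(\sigma)\,\mathbf 1\Big[\max_{m\succ_\sigma\ell}T_m<i\le T_\ell\Big],\\
\Pr[\,i\text{ gets their first choice}\mid\sigma_1,\dots,\sigma_{i-1}]
 &=\sum_\sigma\cL(\sigma)\,\mathbf 1\big[\,i\le T_{\sigma(1)}\big].
\end{align*}
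Summed over $i\in[C]$, the right-hand sides are exactly $D_\ell(T)$ and $F(T)$. The events on the left occur $c_\ell$ and $N$ times, respectively. So \eqref{eq:var} gives
\[
\E\big[(D_\ell(T)-c_\ell)^2\big]\le c_\ell\qquad\text{and}\qquad\E\big[(F(T)-N)^2\big]\le\E[N]\le C.
\]
Let $\Delta$ be the largest of these $p+1$ errors in absolute value. Adding the bounds gives $\E[\Delta^2]\le2C$, so $\E[\Delta]\le\sqrt{2C}$. The first $\min_\ell c_\ell$ candidates find every institution open, so $N\ge\min_\ell c_\ell\ge\eta C$. Thus $\eps:=\Delta/(\eta C)$ has the required properties.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsubsection{Step 1: Bounding \texorpdfstring{$\sR$}{R}}

Since $K_j\le n_j$, exactly $K_j$ members of $G_j$ are selected. So $\rho_1=\rho_2=K/n$ and $\sR(\Ainst)=1$.

\subsubsection{Step 2: Bounding \texorpdfstring{$\sU$}{U}}

Rank all candidates by true utility, breaking ties uniformly at random, and condition on the sorted sequence of values. This fixes $\mathsf U^\star$, which we may assume is positive. Because utilities are i.i.d., the ranks held by $G_1$ form a uniformly random $n_1$-subset of $[n]$. Let $H_j$ be the number of members of $G_j$ in the top $K$ ranks, and $V_j$ their total utility. Then $V_1+V_2=\mathsf U^\star$ and, by symmetry, $\E[V_j\mid H_j]=H_j\mathsf U^\star/K$. Also, $H_1$ is hypergeometric, with mean $K_1$ and variance $K\frac{n_1n_2}{n^2}\cdot\frac{n-K}{n-1}\le K/4$.

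Bias preserves the order within a group, so $\Ainst$ collects the $K_j$ largest true utilities in $G_j$. Their sum is at least $V_j$ if $H_j\le K_j$, and at least $V_jK_j/H_j$ otherwise. It therefore falls short of $V_j$ by at most $V_j(H_j-K_j)^+/\max(H_j,1)$, which has expectation $\mathsf U^\star\,\E[(H_j-K_j)^+]/K$. Since $H_2-K_2=K_1-H_1$,
\[
1-\sU(\Ainst)\le\sum_{j=1}^2\frac{\E[(H_j-K_j)^+]}{K}=\frac{\E|H_1-K_1|}{K}\le\frac1{2\sqrt K}.
\]

\subsubsection{Step 3: Bounding \texorpdfstring{$\sP$}{P}}

Apply Lemma~\ref{lem:estimate} to the run on $G_j$, with $c_\ell=k_\ell n_j/n$, $C=K_j\ge\eta_1K$, and $\eta=\eta_3$. Call its vector of closing times $T^j$ and its error $\eps_j$, so that $\E[\eps_j]\le\sqrt2/(\eta_3\sqrt{\eta_1K})$. Let $\ell$ be the institution that Lemma~\ref{lem:compare} gives for $s=T^1$ and $t=T^2$. If $\eps_1,\eps_2<1$, then
\[
(1-\eps_1)N_1\,(1-\eps_2)\frac{k_\ell n_2}{n}
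\le F(T^1)D_\ell(T^2)
\le F(T^2)D_\ell(T^1)
\le(1+\eps_2)N_2\,(1+\eps_1)\frac{k_\ell n_1}{n},
\]
and hence
\[
\frac{\pi_2}{\pi_1}\ge\frac{1-\eps_1}{1+\eps_1}\cdot\frac{1-\eps_2}{1+\eps_2}\ge1-2\eps_1-2\eps_2.
\]
The bound $\pi_2/\pi_1\ge 1-2\eps_1-2\eps_2$ is trivial if some $\eps_j\ge1$. Exchanging the groups gives the same bound for $\pi_1/\pi_2$. Taking the expectation of the smaller ratio, we get $\sP(\Ainst)\ge1-4\sqrt2/(\eta_3\sqrt{\eta_1K})$. As $4\sqrt2<6$, Theorem~\ref{thm:main} follows. \qed

\begin{remark}
The same bound holds for the metric that counts candidates who get one of their top $h$ choices. Replace $t_{\sigma(1)}$ by $\max(t_{\sigma(1)},\dots,t_{\sigma(h)})$ in the definition of $F$; both lemmas and Step 3 go through unchanged.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:bias}}\label{sec:bias}

Here $n=2K$. Let $S$ be the set selected by $\Ast$, and let $r_j:=|S\cap G_j|$.

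\subsubsection{Step 1: Bounding \texorpdfstring{$\sR$ and $\sU$}{R and U}}

Write $X\approx x$ to mean $\E|X-x|=O(\sqrt K)$. Put $\alpha_1:=1/(1+\beta)$, $\alpha_2:=\beta/(1+\beta)$, and $Q:=\{i:\widehat u_i>\alpha_2\}$. A member of $G_j$ lies in $Q$ exactly when $u_i>1-\alpha_j$. The size of $Q$, the size of $Q\cap G_j$, and the true utility of $Q$ are each sums of at most $2K$ independent variables in $[0,1]$, so each has variance $O(K)$. In particular $|Q|\approx K$. The sets $S$ and $Q$ are nested, so they differ in $\big||Q|-K\big|\approx0$ candidates. Therefore
\[
r_j\approx\alpha_jK,\qquad
\mathsf U\approx K\sum_{j=1}^2\Big(\alpha_j-\frac{\alpha_j^2}{2}\Big)=K\Big(\frac12+\alpha_1\alpha_2\Big),\qquad
\mathsf U^\star\approx\frac{3K}4,
\]
where the third estimate is the second one with $\beta=1$.

If $0\le X\le Y$ and $Y,y>0$, then $|X/Y-x/y|\le(|X-x|+|Y-y|)/y$. So $X\approx x$ and $Y\approx y\ge K/2$ imply $\E[X/Y]=x/y\pm O(K^{-1/2})$. Taking $(X,Y)=(\mathsf U,\mathsf U^\star)$ gives the claim for $\sU$. Taking $X=\min(r_1,r_2)\approx\alpha_2K$ and $Y=\max(r_1,r_2)\approx\alpha_1K$ gives the claim for $\sR$. With $X=r_2$ and the same $Y$, we also get
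\begin{equation}\label{eq:ratio}
\E\big[r_2/\max(r_1,r_2)\big]=\beta\pm O(K^{-1/2}).
\end{equation}

\subsubsection{Step 2: Bounding \texorpdfstring{$\sP$}{P}}

We may assume $\beta\le1-K^{-1/2}$, since otherwise the bound is trivial. Then $A:=\{i:\widehat u_i>\beta\}\subseteq G_1$ is empty with probability $\beta^K\le e^{-\sqrt K}$. Condition on a nonempty $A$, on the order of its members, and on $S$. Given $A$, the other estimated utilities are i.i.d.\ uniform on $[0,\beta]$. So $S\setminus A$ is processed after $A$, in uniformly random order. Let $W\subseteq S$ be the set of candidates who get their first choice. It contains the very first candidate $i_0\in A$, so $N_1\ge1$.

We claim that for all $a\in S\cap G_1$, $b\in S\cap G_2$, and $Z\subseteq S\setminus\{a,b\}$,
\begin{equation}\label{eq:switch}
\Pr[W=Z\cup\{b\}]\le\Pr[W=Z\cup\{a\}].
\end{equation}
If $a\notin A$, the two sides are equal by symmetry. If $a\in A$, fix the processing order, in which $a$ precedes $b$. Suppose a candidate outside $W$ is immediately followed by one in $W$, and exchange their lists. Each list leads to the same institution as before: the one moved earlier still gets its first choice, and the one moved later still finds its seat free and has no new options. Everyone else is unaffected. The exchange is injective and preserves probability. Hence moving one element of a set to a vacant place immediately before it cannot decrease the probability that $W$ equals that set. A sequence of such moves turns $Z\cup\{b\}$ into $Z\cup\{a\}$, which proves \eqref{eq:switch}.

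Divide \eqref{eq:switch} by $|Z\cap G_1|$ and sum over all triples $(a,b,Z)$ with $i_0\in Z$. On the left, a given value of $W$ arises from $(r_1-N_1)N_2$ triples, each of weight $1/N_1$. On the right, it arises from $(N_1-1)(r_2-N_2)$ triples, each of weight $1/(N_1-1)$ if there are any. Thus
\[
\E\Big[\frac{(r_1-N_1)N_2}{N_1}\Big]\le\E[r_2-N_2],\qquad\text{that is,}\qquad\E\Big[\frac{N_2}{N_1}\Big]\le\frac{r_2}{r_1}.
\]
As $n_1=n_2$, the conditional expectation of $\min(\pi_1,\pi_2)/\max(\pi_1,\pi_2)$ is at most $\min(1,r_2/r_1)=r_2/\max(r_1,r_2)$. Removing the conditioning and using \eqref{eq:ratio} gives $\sP(\Ast)\le\beta+O(K^{-1/2})+e^{-\sqrt K}$, as required. \qed

\section{Conclusion, Limitations, and Future Work}

This paper derives the fairness of institution-wise constraints from two facts about closing times. They determine the capacities and the number of first choices up to small errors, and they do so through formulas that can be compared under scaling.

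Like the original theorem, our result needs the two groups to share one distribution of utilities and one of preferences. The latter assumption is what makes the functions $D_\ell$ and $F$ the same in both runs, and it would be useful to know how the guarantee degrades when the two preference distributions are merely close. We do not claim that the dependence on $\eta_3$ is optimal. We have also not revisited the extensions of Theorem~\ref{thm:bias} in \cite{CKVX24} to other values of $n_1,n_2,K$ and to log-concave utilities.

\end{document}
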